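\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,bm}

\newcommand{\rv}{{\bf r}}
\newcommand{\sv}{{\bf s}}
\newcommand{\nv}{{\bf n}}
\newcommand{\ev}{{\bf e}}
\newcommand{\dv}{{\bf d}}
\newcommand{\qv}{{\bf q}}
\newcommand{\pv}{{\bf p}}
\newcommand{\fv}{{\bf f}}
\newcommand{\jv}{{\bf j}}
\newcommand{\bv}{{\bf b}}
\newcommand{\rhov}{\bm{\rho}}
\newcommand{\Ec}{\bm{\mathcal E}}
\newcommand{\Phiv}{\bm{\Phi}}
\newcommand{\V}{\mathsf{V}}

\begin{document}
\title{Complete control of spontaneous photon emission \\
by two Bose condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the phase difference $\theta$ of two Bose-Einstein
condensates can decide with near certainty whether an excited atom
crossing them emits a photon. Savage, Ruostekoski and Walls found, in
lowest order, an atom stimulated rate proportional to $1-\cos\theta$.
We solve the three dimensional problem to all orders in multiple
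scattering, for ideal condensates of any optical depth in number or
coherent states. The error is proved to vanish as the condensates become
large compared with the wavelength. The emission probability can
approximate any continuous periodic function of $\theta$ with values
between zero and one, even when the condensates do not overlap.
Furthermore a single excited atom can measure $\theta$, or create it
from number states, with an error of order $D^{-1/2}$, where $D$ is the
optical depth. This order is optimal. No applied light is needed.
\end{abstract}
\maketitle

Bose statistics allows matter to influence how an atom radiates. When
the atom can decay into either of two condensates the influence depends
on their phase difference $\theta$. We determine how far this dependence
can be taken, both for controlling spontaneous emission and for
measuring the phase.

The effect was predicted by Savage, Ruostekoski and Walls \cite{SRW},
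following the single condensate calculation of Hope and Savage
\cite{HS}. They considered metastable atoms launched through two
condensates, and neglected both reabsorption of the light and depletion
of the excited state. The emission amplitude is then linear in the
condensate fields. Consequently the signal is always sinusoidal in
$\theta$, the emission probability must be small, and one photon says
little about the phase. We remove both approximations, and find that all
three restrictions disappear with them.

Spontaneous emission in a single condensate has since been shown to be
modified by polariton formation \cite{Marzlin}, by atomic interactions
\cite{Gorlitz}, and by a nearby surface \cite{Schiefele}. Bose stimulated
Raman transitions have been used experimentally to transfer atoms from
one condensate to another \cite{Ginsberg,Doring}. The theory closest to
ours is that of Haine and Hope \cite{Haine} and of Bradley
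{\it et al.} \cite{Bradley}. They showed that a laser driven condensate
can convert light into an atomic beam, or the reverse, in a quarter of a
Rabi cycle. They used one dimensional coupled wave equations with a
classical condensate field, and estimated the spontaneous loss
separately. The Rabi oscillation between atom and photon which we use is
theirs. We derive it, together with the loss, from the three dimensional
many atom dynamics, and find what it implies for the phase difference.

Javanainen and Yoo \cite{JY} showed that detecting atoms builds up a
phase difference between condensates in number states. Castin and
Dalibard \cite{CD} found that its uncertainty falls as the inverse square
root of the number of detections. Ruostekoski and Walls \cite{RW} showed
that detecting scattered laser light also establishes the phase, and
Saba {\it et al.} \cite{Saba} measured it by light scattering. These
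methods accumulate many detections. Ours reaches any given accuracy with
one, provided the condensates are large and optically thick enough.

We consider one atom in an excited state $e$, which can decay to
degenerate ground states $g$. The states $g=1,2$ hold the condensates and
any others are empty. Collisions are neglected and the traps are off
during the crossing. The atom is launched along $x$ with momentum close
to the photon momentum $\hbar k$, and $\rhov=(y,z)$ is the transverse
position. Let $l$ be the condensate size, $v=\hbar k/m$ the recoil
velocity, and $\omega_R=kv/2$ the recoil frequency. Unless otherwise
stated we use units with $\hbar=l=v=1$. Then $k$, $m$ and $2\omega_R$ all
equal the large number $K=kl$. The dipole moments $\dv_g$ are measured in
a unit $d$, for which the free space rate is
$\gamma=d^2k^3/(3\pi\varepsilon_0\hbar)$. The total free space rate is
$\Gamma=\gamma\sum_g|\dv_g|^2$.

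Our starting point is the standard Born-Markov master equation with
quantized atomic motion \cite{Lehmberg}. Until the photon escapes, the
atomic state $\Psi(t)$ evolves with the non-Hermitian Hamiltonian
\begin{equation}
\hat H=\hat H_0-\frac{i\Gamma}{2}+\hat W,\qquad
\hat W=\int d^3\rv\,d^3\rv'
:\hat{\bf P}^\dagger(\rv)\cdot\V(\rv-\rv')\hat{\bf P}(\rv'):\,,
\label{H}
\end{equation}
where $\hat H_0$ is the kinetic energy,
$\hat{\bf P}=\sum_g\dv_g\hat\psi_g^\dagger\hat\psi_e$, and the colons
denote normal ordering. Photon exchange is described by
\begin{equation}
\V=-\frac{3\pi\gamma}{K}\left(1+\frac{\nabla\nabla}{K^2}\right)
\delta_0*G,\qquad G(\sv)=\frac{e^{iKs}}{4\pi s}.
\label{V}
\end{equation}
The convolution with $\delta_0$ cuts off the $s^{-3}$ singularity. Here
$\delta_0$ is $K^3$ times a fixed, smooth, real, radial function of
$K\sv$. It vanishes for $Ks\geq1/2$ and is normalized by
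$\int\delta_0e^{iKx}d^3\rv=1$. By the mean value property of the
Helmholtz equation it changes neither ${\rm Im}\,\V$, nor $\V$ for
$Ks\geq1/2$. Our results will not depend on its form. The amplitude for
the photon to escape at time $t$ in the direction $\nv$ is
$\hat{\bf J}(\nv)\Psi(t)$, where
\begin{equation}
\hat{\bf J}(\nv)=\sqrt{\frac{3\gamma}{8\pi}}\,(1-\nv\nv)
\int d^3\rv\,e^{-iK\nv\cdot\rv}\hat{\bf P}(\rv),\qquad
\int d^2\nv\,\hat{\bf J}^\dagger\cdot\hat{\bf J}=i(\hat H-\hat H^\dagger).
\label{J}
\end{equation}
These equations contain multiple scattering to all orders.

We write $\hat\psi_g=\hat a_g\phi_g+\hat\psi'_g$, where the condensate
mode $\phi_g$ evolves freely and $\hat\psi'_g$ describes the orthogonal
modes. The condensates start in any state
$\sum c_{n_1n_2}|n_1,n_2\rangle$ with mean numbers $N_g$ and standard
deviations at most of order $\sqrt{N_g}$. This includes number states and
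coherent states. We represent it by the phase wavefunction
$\chi=\sum c_{n_1n_2}e^{-i(n_1\theta_1+n_2\theta_2)}$, on which
$\hat n_g=i\partial/\partial\theta_g$ and
$\hat a_g=e^{i\theta_g}\sqrt{\hat n_g}$. The phase distribution is
$|\chi|^2$ and $\theta=\theta_1-\theta_2$. The excited atom starts with
the wavefunction $u(\rv,0)e^{iKx}$, independent of the condensates. We
take $u(\rv,0)$ and the initial $\phi_g$ to be smooth and, with all their
derivatives, rapidly decreasing.

We let $K\to\infty$ while fixing these wavefunctions, the duration $T$,
the rate $\gamma$, and the ratios $N_g/K^2$. In ordinary units this fixes
the optical depth and the number of lifetimes per crossing, both at
{\em arbitrary} values. Define
\begin{equation}
\qv=\qv_1e^{-i\theta_1}+\qv_2e^{-i\theta_2},\qquad
\qv_g=\sqrt{\frac{3\pi\gamma N_g}{2K^2}}\;\dv_{g\perp}\,\phi_g^*(\rv,0),
\label{q}
\end{equation}
where $\perp$ denotes the part perpendicular to $\ev_x$. For each value
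of the phases, and on each ray $\rhov$, let $u$ and $\Ec$ solve
\begin{equation}
i\left(\partial_t+\partial_x+\frac{\Gamma}{2}\right)u=\qv^*\cdot\Ec,
\qquad i\partial_x\Ec=\qv u,\qquad \Ec|_{x=-\infty}=0.
\label{ray}
\end{equation}
These equations have the conservation law
\begin{equation}
\partial_t|u|^2+\partial_x\left(|u|^2+|\Ec|^2\right)+\Gamma|u|^2=0,
\label{cons}
\end{equation}
and so, for $0<t<T$, the three functions
\begin{equation}
Y=\left(u(\rv,T),\;\Ec(\infty,\rhov,t),\;\sqrt{\Gamma}\,u(\rv,t)\right)
\label{Y}
\end{equation}
together have unit norm.

Our general result is that {\em the joint state of the atoms and the light
at time $T$ is $\chi Y$, with an error in norm of}
$O(\sqrt{\ln K/K})$. The first component of $Y$ is the surviving excited
atom. The second is a forward photon, whose atom has joined the
condensates. The third is ordinary decay, which leaves an atom outside
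them. Hence, for any atom number conserving measurement on these three
products, $Y$ gives the probability of each outcome as a function of
$\theta$. Multiplying by $|\chi|^2$ gives the joint distribution of the
outcome and the final condensate phases.

The physical reason is as follows. A photon emitted at an angle
$\vartheta$ to the beam has the frequency shift
$\omega_R-2\omega_R(1-\cos\vartheta)$. To be absorbed by an atom at rest
it needs the shift $\omega_R$. Sideways photons are therefore off
resonance, and escape. It was argued in Ref.~\cite{SRW} that recoil also
lets the atom stimulated photons escape. However these have
$\vartheta\approx0$ and are resonant, as they must be, since their
absorption is the time reverse of their emission. Eq.~(\ref{ray}) sums
their repeated absorption and emission.

We now prove the general result, by constructing a trial state $\Psi_a$
whose residual $R=(\hat H-i\partial_t)\Psi_a$ is small. By Eq.~(\ref{J})
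the error $\Xi=\Psi-\Psi_a$ obeys
$\partial_t\|\Xi\|^2+\int d^2\nv\|\hat{\bf J}\Xi\|^2\leq2\|\Xi\|\|R\|$.
Therefore
\begin{equation}
\left[\|\Xi(T)\|^2+\int_0^Tdt\int d^2\nv\,\|\hat{\bf J}\Xi\|^2\right]^{1/2}
\leq\|\Xi(0)\|+\int_0^T\|R\|\,dt,
\label{duhamel}
\end{equation}
which controls the light as well as the atoms. We take
$\Psi_a=\Psi_0+\Psi_1$, where
\begin{equation}
\Psi_0=\int d^3\rv\;u(\rv,t)\,e^{iK(x-t/2)}\hat\psi_e^\dagger(\rv)\,\chi
\end{equation}
and $\Psi_1$ is a small correction containing one uncondensed ground
state atom. The operator $u\mapsto\qv^*\cdot\int_{-\infty}^x\qv u$ is
bounded in every polynomially weighted Sobolev norm. Thus $u$ stays
smooth and rapidly decreasing, and it is smooth in the phases. In these
norms the modes $\phi_g$ change by only $O(1/K)$.

First we replace the condensate operators by phase factors. The terms of
$\hat W$ contain two, one or no factors of $\hat a_g/\sqrt{N_g}$ and their
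adjoints. On states with at most one uncondensed ground state atom the
operators multiplying these factors are bounded, up to constants, by
\begin{equation}
K^2\|\phi_g\V\phi_{g'}^*\|,\qquad
K\sup_{\rv'}\left[\int d^3\rv\,|\phi_g(\rv)\V(\rv-\rv')|^2\right]^{1/2},
\qquad \sup|\V|,
\label{bounds}
\end{equation}
respectively. In the first expression $\V$ acts by convolution. The last
two are $O(1)$ because $|\V|=O(1/(1+Ks))$. For the first we use Agmon's
estimate \cite{Agmon}: convolution with $G$, multiplied on each side by
$(1+|\rv|)^{-1}$, has $L^2$ operator norm $O(1/K)$. The kernel
$(1+\nabla\nabla/K^2)\delta_0$ has bounded $L^1$ norm and bounded
support, so the first expression is also $O(1)$.

Replacing $\hat a_g/\sqrt{N_g}$ by $e^{i\theta_g}$ changes the matrix
elements of these factors, or of their products, by
$O((1+|n_1-N_1|+|n_2-N_2|)/K^2)$. The same bound covers dropping from
$\Psi_a$ any components with negative occupation numbers. Our trial state
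is $\chi$ times a function with bounded phase derivatives, so that
$\|(\hat n_g-N_g)\Psi_a\|=O(K)$. The replacement therefore costs $O(1/K)$
in $R$. It costs the same in $\hat{\bf J}\Psi_a$, whose coefficients are
bounded by Eqs.~(\ref{J}) and (\ref{bounds}). The condensate part of
$\sum_g\dv_g\hat\psi_g^\dagger$ has now become the function
$\Phiv=\sum_g\dv_g\sqrt{N_g}e^{-i\theta_g}\phi_g^*$, which is of order $K$.

Second we evaluate the term in $\hat W\Psi_0$ with two condensate
factors. Let $\jv$ be smooth and rapidly decreasing. The Fourier
transform of $(1+\nabla\nabla/K^2)\delta_0$ varies on the scale $K$ and
equals $1-\ev_x\ev_x$ at the wavevector $K\ev_x$. This kernel therefore
maps $e^{iKx}\jv$ to $e^{iKx}[\jv_\perp+O(1/K)]$, with a smooth and
rapidly decreasing error. For the convolution with $G$ we use parabolic
coordinates $\xi=(s+s_x)/2$, $\eta=(s-s_x)/2$ and azimuth $\varphi$, in
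which $d^3\sv=2s\,d\xi\,d\eta\,d\varphi$. Then
\begin{equation}
G*(e^{iKx}\jv)=e^{iKx}\int_0^\infty d\eta\,e^{2iK\eta}{\bf F}(\eta),
\qquad
{\bf F}=\int_0^\infty d\xi\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\jv(\rv-\sv).
\end{equation}
The average of a smooth function over a circle is smooth in the squared
radius, here $4\xi\eta$. So ${\bf F}$ is smooth and rapidly decreasing on
$\eta\geq0$, with bounds growing at most polynomially in $|\rv|$. Two
integrations by parts give
\begin{equation}
G*(e^{iKx}\jv)=\frac{i}{2K}e^{iKx}
\left[\int_{-\infty}^x\jv(x',\rhov)\,dx'+O(1/K)\right].
\end{equation}
We put $\jv=\Phiv u/K$ and multiply by $\Phiv^*(\rv)$, which removes the
polynomial growth. Apart from the carrier wave, this term of
$\hat W\Psi_0$ is then $\qv^*\cdot\Ec+O(1/K)$. By Eq.~(\ref{ray}) it
cancels $(\hat H_0-i\Gamma/2-i\partial_t)\Psi_0$ to within $O(1/K)$.

Third we treat the only other term in $\hat W\Psi_0$. In it an atom
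decays to an uncondensed mode at $\rv'$ and the photon is absorbed at
$\rv$. It is
\begin{align}
\Psi[\fv]&=\sum_g\int d^3\rv\,d^3\rv'\,(\fv\cdot\dv_g)\,
\hat\psi_e^\dagger(\rv)\hat\psi_g^{\prime\dagger}(\rv')\,\chi,\nonumber\\
\fv&=\Phiv^*(\rv)\cdot\V(\sv)\,u(\rv',t)\,e^{iK(x'-t/2)},
\end{align}
where $\sv=\rv-\rv'$. This term is not small, but most of it is off
resonance. Put $\hat\sv=\sv/s$ and $\mu=1-s_x/s$. Let $h=h(Ks\mu)$ be a
smooth step rising from zero at $Ks\mu=1$ to one at $Ks\mu=2$. We use $B$
for rapidly decreasing functions independent of $K$, not always the same
one. Since $|\fv|\leq B(\rv)B(\rv')/s$, the nearly resonant part has
\begin{equation}
\|(1-h)\fv\|^2\leq\int_0^\infty ds\,B(s)\min\left(1,\frac{1}{Ks}\right)
=O\left(\frac{\ln K}{K}\right).
\label{near}
\end{equation}
We cancel the rest by choosing $\Psi_1=\Psi[\fv_1]$ with
$\fv_1=-h\fv/(K\mu)$. Because the modes evolve freely,
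$\hat H_0-i\partial_t$ commutes with the projection contained in
$\hat\psi'_g$, and acts on $\fv_1$ as it does for two free particles.

Where $h\neq0$ we have $Ks\geq1/2$, so $\V$ is $e^{iKs}/(Ks)$ times a
polynomial in $\hat\sv$ and $1/(Ks)$. Hence
$\fv_1=e^{iK(s+x'-t/2)}\bm{\alpha}$, with
$|\bm{\alpha}|\leq B(\rv)B(\rv')/(Ks\mu)$. Differentiation gives
\begin{align}
(\hat H_0-i\partial_t)\fv_1=K\mu\,\fv_1-e^{iK(s+x'-t/2)}
\Big\{&i\Big[\partial_t+\hat\sv\cdot\nabla+(\ev_x-\hat\sv)\cdot\nabla'
+\frac{2}{s}\Big]\nonumber\\
&+\frac{\nabla^2+\nabla'^2}{2K}\Big\}\bm{\alpha}.
\label{wkb}
\end{align}
The first term is $-h\fv$, as required. To bound the others note that
\begin{gather}
|\ev_x-\hat\sv|=|\nabla(s\mu)|=\sqrt{2\mu},\qquad
|\nabla\mu|\leq\frac{\sqrt{2\mu}}{s},\qquad
\hat\sv\cdot\nabla\mu=0,\nonumber\\
\nabla^2(s\mu)=\frac{2}{s},\qquad |\nabla^2\mu|\leq\frac{2}{s^2},
\end{gather}
and that $K\leq2/(s\mu)$ wherever $h$ varies. Consider derivatives of
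the factors in $\bm{\alpha}$ which depend on $\sv$. A radial derivative
multiplies the bound on $\bm{\alpha}$ by $O(1/s)$, a general first
derivative by $O(1/(s\sqrt{\mu}))$, and a Laplacian by $O(1/(s^2\mu))$.
Since $Ks\mu\geq1$, the remaining terms of Eq.~(\ref{wkb}), and $\fv_1$
itself, are all bounded by $B(\rv)B(\rv')/(Ks^2\mu)$. Their squared norms
are at most
\begin{equation}
\int_{1/2K}^\infty ds\,s^2B(s)\int_{1/Ks}^2\frac{d\mu}{(Ks^2\mu)^2}
\leq\int_{1/2K}^\infty ds\,\frac{B(s)}{Ks}
=O\left(\frac{\ln K}{K}\right).
\label{far}
\end{equation}
By Eq.~(\ref{bounds}), $(\hat W-i\Gamma/2)\Psi_1$ and
$\hat{\bf J}\Psi_1$ are $O(\|\fv_1\|)$. Eqs.~(\ref{near}) and (\ref{far})
therefore make the right side of Eq.~(\ref{duhamel})
$O(\sqrt{\ln K/K})$.

It remains to identify $\hat{\bf J}\Psi_0$. Its condensate part contains
the Fourier transform of $\Phiv u$ at $K(\nv-\ev_x)$, which decreases
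rapidly away from the forward direction. There we put $\pv=K\nv_\perp$,
so that $K(1-n_x)=O(p^2/K)$ and $d^2\nv=d^2\pv/(K^2n_x)$. To within
$O(1/K)$ in norm the amplitude per unit $d^2\pv$ is then
\begin{equation}
ie^{-iKt/2}\int\frac{d^2\rhov}{2\pi}\,e^{-i\pv\cdot\rhov}\,
\Ec(\infty,\rhov,t)\,\chi .
\end{equation}
The uncondensed part leaves an atom with wavefunction proportional to
$ue^{iK(\ev_x-\nv)\cdot\rv}$, projected orthogonally to $\phi_g$. The
projection matters only within a solid angle of order $K^{-2}$, and so
changes the state by $O(1/K)$. Without it the amplitude is an isometric
image of $\sqrt{\Gamma}\,u\chi$, under a map independent of the phases.
This completes the proof.

We next solve Eq.~(\ref{ray}). Let the condensates lie in $0<x<L$ and let
the atom start at $x<0$. For each frequency component $e^{-i\nu t}$ the
values of $(u,\Ec)$ at $x=0$ and $x=L$ are related by the ordered
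exponential
\begin{equation}
S={\cal T}\exp\left[-i\int_0^Ldx
\begin{pmatrix}-\nu-i\Gamma/2&\qv^\dagger\\ \qv&0\end{pmatrix}\right].
\label{S}
\end{equation}
Let $S_0$ be its value for $\nu=\Gamma=0$. Neither evolution increases
the norm, so $\|S-S_0\|\leq(|\nu|+\Gamma/2)L$ however large $\qv$ is.
Take the packet $u(\rv,0)=w(\rhov)\Lambda^{-1/2}u_0(x/\Lambda)$, with a
fixed $u_0$ supported in $(-1,0)$, and let $T=\Lambda\geq L$. Its
frequency spread is of order $1/\Lambda$ and its free decay is
$O(\Gamma\Lambda)$. Choosing $\Lambda=\sqrt{L/\Gamma}$, all probabilities
are given by $S_0$ with an error of order
\begin{equation}
\epsilon=\sqrt{\Gamma L},
\label{eps}
\end{equation}
uniformly in $\qv$. We call this an ideal crossing. It is approached at
fixed $\qv$ by narrowing the line and raising the optical depth. In each
example below one first chooses $\qv$, then a small $\epsilon$, and
finally a large $K$.

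Our first example is the geometry of Ref.~\cite{SRW}. The dipoles are
circular about $z$, so both radiate $y$ polarized light along $x$. We
choose their phases so that
$\dv_{1\perp}=-\dv_{2\perp}=\ev_y/\sqrt2$. Each condensate has $N$ atoms
in the gaussian mode $(2\pi l^2)^{-3/4}\exp(-r^2/4l^2)$, whose tails may
be cut off with exponentially small error. The phase of $\qv$ is constant
along each ray, so $S_0$ is a rotation through the angle
$\int|\qv|dx$. In ordinary units the emission probability on the ray
$\rhov$ is
\begin{equation}
P=\sin^2\left[\Theta\,e^{-\rho^2/4l^2}\sin\frac{\theta}{2}\right],
\qquad
\Theta^2=\frac{3\sqrt{2\pi}}{2}\,\frac{\gamma}{\omega_R}\,\frac{N}{kl}.
\label{P}
\end{equation}
For $\Theta\geq\pi/2$ the phase difference switches an atom near the axis
between survival and certain decay. Integrating over $\rhov$ gives the
emission cross section
\begin{equation}
\sigma=4\pi l^2\int_0^{\Theta|\sin(\theta/2)|}\frac{\sin^2\tau}{\tau}\,d\tau .
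\label{sigma}
\end{equation}
For $\Theta\ll1$ this is $\pi l^2\Theta^2(1-\cos\theta)$. Multiplying by
the flux $N_ev/V$ of $N_e$ excited atoms in a volume $V$ gives
\begin{equation}
\gamma N_eN\,\frac{3}{16}\,\frac{(8\pi)^{3/2}}{(kl)^2}\,\frac{l^3}{V}\,
(1-\cos\theta),
\end{equation}
which is exactly the rate of Ref.~\cite{SRW}.

For atoms which cross the condensates that rate thus requires
$\Theta^2\ll1$. The condition $\Theta^2<1$ is stricter, by the factor
$\sqrt{2\pi}\,kl$, than the condition $\omega_R>3N\gamma/2(kl)^2$ proposed
in Ref.~\cite{SRW}. With the values used there, $N=10^6$, $kl=100$ and
$\omega_R=10^5$/s, the permitted linewidth $\gamma=600$/s gives
$\Theta\approx15$. Complete switching needs only $\gamma\approx7$/s, for
which $\Gamma l/v\approx0.007$ if $\Gamma=2\gamma$.

We next show that condensates which do not overlap at all can produce
{\em any} continuous response. We keep the same dipoles and arrange the
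two modes in $M+1$ disjoint layers along the beam. The layers belong
alternately to condensates 2 and 1. Each is uniform across the beam, and
within it the mode function has a constant phase. Then {\em the emission
probabilities $P(\theta)$ obtainable in an ideal crossing are precisely
the trigonometric polynomials of degree at most $M$ with values in}
$[0,1]$. The proof uses the layer peeling method known from birefringent
filters \cite{Harris}, magnetic resonance pulse design \cite{Pauly}, and
quantum signal processing \cite{Low}.

Absorb $e^{-i\theta_2}$ into the photon amplitude and put
$\zeta=e^{-i\theta}$. A layer of condensate 2, over which $q_{2y}$
integrates to $Q$, acts on $(u,{\cal E}_y)$ as
\begin{equation}
U(Q)=\exp\left[-i\begin{pmatrix}0&Q^*\\ Q&0\end{pmatrix}\right].
\end{equation}
A layer of condensate 1 acts as $U(\zeta Q)=ZU(Q)Z^{-1}$, where
$Z={\rm diag}(1,\zeta)$. Apart from phase factors which do not affect
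$P$, the outgoing amplitudes are
\begin{equation}
\bv(\zeta)=U_MZ_M\cdots U_1Z_1U_0\begin{pmatrix}1\\0\end{pmatrix},
\label{layers}
\end{equation}
where $Z_j={\rm diag}(\zeta,1)$ for odd $j$ and $Z_j=Z$ for even $j$.
This is a polynomial of degree at most $M$, so $P$ has the stated form.

Conversely let such a $P$ be given. The Fej\'er-Riesz theorem states that
a non-negative trigonometric polynomial of degree at most $M$ is the
squared modulus of a polynomial in $\zeta$ of degree at most $M$.
Applying it to $1-P$ and $P$ gives a vector
$\bv=\sum_{j=0}^M\bv_j\zeta^j$ of unit length on $|\zeta|=1$. For
$M\geq1$ the coefficient of $\zeta^M$ in $|\bv|^2=1$ shows that
$\bv_0^\dagger\bv_M=0$. The matrices $U(Q)$ with $|Q|\leq\pi/2$ can take
either coordinate axis to any complex line. We may therefore choose $U_M$
so that $U_M^{-1}\bv_0$ lies on the axis which $Z_M$ leaves unchanged,
and $U_M^{-1}\bv_M$ lies on the other. Then $Z_M^{-1}U_M^{-1}\bv$ is a
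polynomial of unit length and degree at most $M-1$. Repeating this leaves
a constant unit vector, which is $U_0(1,0)^T$ up to a phase. Hence $\bv$
has the form of Eq.~(\ref{layers}), and Eq.~(\ref{q}) gives the required
modes and atom numbers.

The Fej\'er means of a continuous periodic function with values in
$[0,1]$ are trigonometric polynomials with values in $[0,1]$, and they
converge to it uniformly. So every such function is approximated, as
closely as desired, by the probability that the atom has decayed at time
$T$. This is the total probability, including unstimulated decay. The
simplest case is two layers with $Q=\pi/4$, which give
$P=\cos^2(\theta/2)$. In Ref.~\cite{SRW} the total emission lost its
phase dependence when the condensates were separated. That separation was
transverse to the beam, so that no ray met both of them.

Our last example measures the phase with one atom. Let the beam be
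confined to $\rho<1$, and let the condensates contain vortices of
opposite circulation about it. Within the beam we take
\begin{equation}
\qv_{1,2}=A\,\kappa(x)\,(y\pm iz)\,\ev_y,\qquad
\kappa\geq0,\qquad\int_0^L\kappa\,dx=1,
\label{vortex}
\end{equation}
and outside it the modes are tapered off. Up to a constant phase factor
the total coupling is $2A\kappa\,\ev_\theta\cdot\rhov$, where
$\ev_\theta=\ev_y\cos(\theta/2)+\ev_z\sin(\theta/2)$. After an ideal
crossing the excited atom and the photon have the transverse amplitudes
$w\cos(2A\ev_\theta\cdot\rhov)$ and $w\sin(2A\ev_\theta\cdot\rhov)$. The
transverse momentum $\pv$ of whichever emerges therefore has the
distribution
\begin{equation}
\tfrac12|\tilde w(\pv-2A\ev_\theta)|^2+
\tfrac12|\tilde w(\pv+2A\ev_\theta)|^2,
\end{equation}
where $\tilde w$ is the Fourier transform of $w$. This is a version of
the optical Stern-Gerlach effect \cite{Sleator}, in which the phase
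difference sets the plane of deflection.

We estimate $\theta$ by $\tilde\theta$, twice the azimuth of $\pv$. The
doubling removes the sign ambiguity of the deflection. The distance of
$\pm2A\ev_\theta$ from the line through the origin and $\pv$ is
$2A|\sin[(\tilde\theta-\theta)/2]|$, and this cannot exceed
$|\pv\mp2A\ev_\theta|$. Squaring and averaging gives, for every $\theta$,
\begin{equation}
\langle\cos(\tilde\theta-\theta)\rangle\geq
1-\frac{\|\nabla w\|^2}{2A^2}\geq1-\frac{3}{A^2}.
\label{estimate}
\end{equation}
We have chosen $w$ close to the lowest Dirichlet mode of the unit disc,
whose eigenvalue $5.78$ is less than 6. For large $A$ the photon emerges
with probability approaching one half. In those runs the direction of one
spontaneously emitted photon gives the phase.

If the condensates start in number states then $|\chi|^2$ is uniform.
Eq.~(\ref{estimate}), averaged over $\theta$, then describes the phase
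which the detection creates. In lowest order every detection has a
probability proportional to $1+c\cos(\theta-\theta_0)$ with $|c|\leq1$,
so this average is at most $1/2$. Here it approaches one. The reason is
that the photon may be absorbed by one condensate and the resulting
excited atom may decay into the other. Repeated cycles move many atoms
between them, and supply the number uncertainty which a sharp phase
requires.

We finally show that this accuracy is of the best possible order. Define
the area and the resonant optical depth of each condensate by
\begin{equation}
A_g=\sup_{\rhov}\int|\qv_g|\,dx,\qquad
D_g=\frac{4}{\Gamma}\sup_{\rhov}\int|\qv_g|^2dx,
\end{equation}
where $\rhov$ ranges over the beam. By Eq.~(\ref{q}), $D_g$ is the peak
column density times the absorption cross section
$(6\pi/k^2)(\gamma/\Gamma)|\dv_{g\perp}|^2$. For Eq.~(\ref{vortex}) with
nearly uniform $\kappa$, both depths equal $D\approx4A^2/\epsilon^2$. By
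Eq.~(\ref{estimate}) and Markov's inequality the error exceeds $\delta$
with probability at most $3/[A^2(1-\cos\delta)]+O(\epsilon)$. At any
fixed confidence level we thus achieve $\delta=O(D^{-1/2})$.

On the other hand, for all dipoles, condensate modes, initial packets and
times $T$, the solution of Eq.~(\ref{ray}) satisfies
\begin{equation}
\|\partial_\theta Y\|\leq\min\left(A_1,\,2\sqrt{D_1}\right),
\label{speed}
\end{equation}
where $\theta_2$ is held fixed. It suffices to prove this on one ray,
with the initial packet normalized on that ray. Let dots denote
$\partial_\theta$, let $\|\cdot\|_t$ be the $L^2$ norm on $0<t<T$, and
put
\begin{equation}
X^2(x)=\|\dot u\|_t^2+\|\dot{\Ec}\|_t^2+
\int_{-\infty}^xdx'\left(\Gamma\|\dot u\|_t^2+|\dot u(T)|^2\right).
\end{equation}
Then $X(-\infty)=0$ and $X(\infty)=\|\partial_\theta Y\|$. We have
$|\dot\qv|=|\qv_1|$, and $\dot u$ vanishes at $t=0$. Differentiating
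Eq.~(\ref{ray}) and repeating the derivation of Eq.~(\ref{cons}) gives
\begin{equation}
\partial_xX^2\leq2|\qv_1|
\left(\|\dot u\|_t\|\Ec\|_t+\|\dot{\Ec}\|_t\|u\|_t\right).
\label{dX}
\end{equation}
Eq.~(\ref{cons}) implies $\|u\|_t^2+\|\Ec\|_t^2\leq1$ and
$\Gamma\int\|u\|_t^2dx\leq1$. The bracket in Eq.~(\ref{dX}) is therefore
at most $X$, which gives $X\leq A_1$. Now let $X_m=\sup X$. We have
$\|\dot{\Ec}\|_t\leq X_m$ and $\Gamma\int\|\dot u\|_t^2dx\leq X_m^2$, so
each term in the bracket has $L^2(dx)$ norm at most $X_m/\sqrt\Gamma$.
Integrating Eq.~(\ref{dX}) and using the Schwarz inequality gives
$X_m^2\leq2X_m\sqrt{D_1}$. This proves Eq.~(\ref{speed}).

The probability of any outcome thus changes by at most
$2\sqrt{D_1}\,|\theta-\theta'|$ between the phases $\theta$ and
$\theta'$. Suppose that for every phase an estimate has error less than
$\delta\leq\pi/2$ with probability at least $2/3$. The probability that
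it lies within $\delta$ of $\theta$ must then fall by at least $1/3$ when
the true phase moves from $\theta$ to $\theta+2\delta$. Since the two
condensates may be interchanged,
\begin{equation}
\delta\geq\frac{1}{12\sqrt{\min(D_1,D_2)}} .
\end{equation}
This holds even if the sideways light and the recoiling atom are
detected.

In summary, atom stimulated emission by large condensates is governed by
Eq.~(\ref{ray}) at any optical depth, whether or not the phase symmetry
is initially broken. The known sinusoidal rate is the first term of
Eq.~(\ref{sigma}). Beyond that term the phase difference can impose any
continuous response on the emission probability, and one excited atom can
measure it with the optimal error, of order $D^{-1/2}$.

These results concern one excited atom and collisionless condensates. We
have not evaluated the constant in the $O(\sqrt{\ln K/K})$ error, which
depends on the fixed parameters, so the numbers quoted for $kl=100$ are
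values of the limiting formulas. An experiment would need collisional and
Zeeman shifts to be small, or compensated, on the scale $v/l$. The
layered and vortex examples also require shaped condensates. The
switching of Eq.~(\ref{P}) needs only two overlapping gaussian
condensates, and is the natural first test.

\begin{thebibliography}{99}

\bibitem{SRW} C.M. Savage, J. Ruostekoski and D.F. Walls,
Phys. Rev. A {\bf 56}, 2046 (1997); cond-mat/9612174.

\bibitem{HS} J.J. Hope and C.M. Savage, Phys. Rev. A {\bf 54}, 3177
(1996); atom-ph/9602002.

\bibitem{Marzlin} K.-P. Marzlin and W. Zhang, cond-mat/9903127.

\bibitem{Gorlitz} A. G\"orlitz, A.P. Chikkatur and W. Ketterle,
Phys. Rev. A {\bf 63}, 041601 (2001).

\bibitem{Schiefele} J. Schiefele and C. Henkel, arXiv:1011.4428.

\bibitem{Ginsberg} N.S. Ginsberg, S.R. Garner and L.V. Hau,
Nature {\bf 445}, 623 (2007).

\bibitem{Doring} N.P. Robins {\it et al.}, Nature Phys. {\bf 4}, 731
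(2008); D. D\"oring {\it et al.}, Phys. Rev. A {\bf 79}, 033630 (2009).

\bibitem{Haine} S.A. Haine and J.J. Hope, Phys. Rev. A {\bf 72}, 033601
(2005).

\bibitem{Bradley} A.S. Bradley, M.K. Olsen, S.A. Haine and J.J. Hope,
Phys. Rev. A {\bf 76}, 033603 (2007); see also arXiv:0706.0062.

\bibitem{JY} J. Javanainen and S.M. Yoo, Phys. Rev. Lett. {\bf 76}, 161
(1996).

\bibitem{CD} Y. Castin and J. Dalibard, Phys. Rev. A {\bf 55}, 4330
(1997).

\bibitem{RW} J. Ruostekoski and D.F. Walls, Phys. Rev. A {\bf 56}, 2996
(1997).

\bibitem{Saba} M. Saba {\it et al.}, Science {\bf 307}, 1945 (2005).

\bibitem{Lehmberg} R.H. Lehmberg, Phys. Rev. A {\bf 2}, 883 (1970);
G. Lenz, P. Meystre and E.M. Wright, Phys. Rev. Lett. {\bf 71}, 3271
(1993).

\bibitem{Agmon} S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
{\bf 2}, 151 (1975), Appendix A.

\bibitem{Harris} S.E. Harris, E.O. Ammann and I.C. Chang,
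J. Opt. Soc. Am. {\bf 54}, 1267 (1964).

\bibitem{Pauly} J. Pauly, P. Le Roux, D. Nishimura and A. Macovski,
IEEE Trans. Med. Imaging {\bf 10}, 53 (1991).

\bibitem{Low} G.H. Low, T.J. Yoder and I.L. Chuang, Phys. Rev. X
{\bf 6}, 041067 (2016); D. Motlagh and N. Wiebe, PRX Quantum {\bf 5},
020368 (2024).

\bibitem{Sleator} T. Sleator, T. Pfau, V. Balykin, O. Carnal and
J. Mlynek, Phys. Rev. Lett. {\bf 68}, 1996 (1992).

\end{thebibliography}

\end{document}
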